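\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\agm}{\operatorname{agm}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact scaling law for the classical-to-quantum crossover of a dark soliton in a one-dimensional lattice Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact quantum dynamics of a dark soliton in a Bose-Hubbard ring. Truncated-Wigner simulations have shown that a soliton centered on a site outlives one centered on a link when quantum fluctuations are weak, and that the difference disappears as they grow. We solve this crossover in the joint limit of a wide soliton and a large filling factor $\nu$. Starting from the many-body Schr\"odinger equation, we prove that the mean density converges, at times of order $\sqrt\nu$, to an explicit function with no adjustable parameter. The truncated Wigner approximation has the same limit. On this time scale the crossover ends at a sharp threshold. For a long ring, the ratio of the two lifetimes increases strictly from one and diverges at a critical filling $\nu_c\propto\kappa^2\exp(\pi^2\sqrt{2/\kappa})$, where $\kappa$ is the ratio of the mean-field interaction energy to the hopping. We obtain the prefactor and the form of the divergence.
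\end{abstract}

\maketitle

\section{Introduction}

A dark soliton is a density notch across which the phase of a condensate jumps. The Gross-Pitaevskii theory allows it to stand still forever. In a quantum gas its velocity is uncertain, so that the notch in the mean density fills in although each realization still contains a soliton. For continuous systems this picture has been developed with collective coordinates~\cite{Dziarmaga}, matrix product states~\cite{Delande}, and the Bethe ansatz~\cite{Shamailov}. An average over classical solitons has recently been conjectured to give the limiting density of certain Lieb-Liniger states~\cite{Kaneko}.

An optical lattice adds the Peierls-Nabarro (PN) potential, which distinguishes a soliton centered on a site from one centered on a link~\cite{Kivshar,Johansson}. For wide solitons it is exponentially small. Its size has been calculated by formal exponential asymptotics~\cite{Adriano,Lustri}, and rigorous upper bounds are known for bright solitons~\cite{Jenkinson}. Strong quantum fluctuations fill in both types of dark soliton~\cite{Mishmash}. Ozaki {\it et al.}~\cite{Ozaki} connected the two regimes by simulations within the truncated Wigner approximation (TWA). They found that the two lifetimes merge as the filling factor decreases, and attributed this to oscillations whose amplitude reaches the healing length. To our knowledge, neither the location nor the shape of this crossover has been derived, and it has not been established beyond the TWA. The usual semiclassical error bounds~\cite{Hepp,Bambusi} reach only times logarithmic in the particle number, which are too short for this purpose.

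In this paper, we derive the crossover from the Bose-Hubbard Hamiltonian for a wide soliton on a ring. First, we prove an asymptotic formula for the PN potential and show that the force exerted by phonons averages out. Second, we control the exact quantum evolution up to times proportional to the square root of the filling. The soliton then behaves as a pendulum with a Gaussian initial velocity, and the mean density follows in closed form. The crossover occurs when the PN barrier is comparable to the interaction energy of a single particle. The site soliton keeps at least half of its contrast throughout this time scale if and only if its probability of being pinned is at least $2/3$.

Section~\ref{model} defines the model and the limit, and Sec.~\ref{methods} collects the tools. In Sec.~\ref{classical} we treat the classical problem. In Sec.~\ref{quantum} we state and prove the main theorem. In Sec.~\ref{long} we extract the lifetimes, and Sec.~\ref{concl} concludes.

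\section{Model}\label{model}

We consider an even number $M$ of sites with spacing $d$ and the Hamiltonian
\begin{equation}
\hat H=-J\sum_{j=1}^{M}(\hat b_{j+1}^\dagger\hat b_j+{\rm h.c.})+\frac U2\sum_{j=1}^M\hat n_j(\hat n_j-1),
\qquad \hat b_{j+M}=-\hat b_j,
\label{BH}
\end{equation}
where $J,U>0$. The boundary condition describes a ring with flux $\pi$. Such a ring supports a single standing soliton of either type, with no force from walls. We define the background filling $\nu$ through the chemical potential in the stationary equation
\begin{equation}
(U\nu-2J)\Phi_j=-J(\Phi_{j+1}+\Phi_{j-1})+U|\Phi_j|^2\Phi_j .
\label{stat}
\end{equation}
As in Ref.~\cite{Ozaki}, we write $\kappa=\nu U/J$, and $\xi=d\sqrt{2/\kappa}$ is the healing length. We also set
\begin{equation}
h=d/\xi,\qquad \ell=Mh,\qquad \eps=h/\nu .
\end{equation}
The circumference $\ell>\pi/\sqrt2$ is held fixed. For $h\to0$, Eq.~(\ref{stat}) has the continuum soliton $\sqrt\nu\,\phi_0(hj)$, where
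\begin{equation}
\phi_0(x)=\alpha\beta\,{\rm sn}(\beta x,\alpha),\qquad \beta^2(1+\alpha^2)=2,\qquad \beta\ell=2K .
\end{equation}
Here $K$, $E$, and $K'$ denote the complete elliptic integrals for the modulus $\alpha$. The site (link) soliton is the real solution of Eq.~(\ref{stat}) that is odd about $j=0$ ($j=1/2$) and approaches this profile. The initial state $\Psi_0$ is the product of coherent states with amplitudes $\Phi_j$, as in Ref.~\cite{Ozaki}.

Our results involve the constants
\begin{equation}
y_0=\frac{K'}\beta,\qquad
m=\beta\,\frac{\alpha^2K^2-(K-E)^2}{K-E},\qquad
\|\phi_0'\|^2=\int_0^\ell\phi_0'^2\,dx .
\label{const}
\end{equation}
The mass $m$ is positive because $K-E<\alpha^2K$. As $\ell\to\infty$, we have $\phi_0\to\tanh x$, and the three constants tend to $\pi/2$, $2$, and $4/3$. We define a filling and a time by
\begin{equation}
\nu_*=\frac{\|\phi_0'\|^2}{4m\Lambda}\,h^4e^{2\pi y_0/h},\qquad
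t_Q=\frac\hbar J\,\frac{m}{\|\phi_0'\|}\,\frac{\sqrt\nu}{h^{5/2}},
\label{scales}
\end{equation}
where $\Lambda>0$ is the number given in Eq.~(\ref{Lambda}). We study the limit
\begin{equation}
h\to0,\qquad \nu/\nu_*\to a^2\quad(0\le a<\infty),\qquad \nu h^n\to\infty\ \text{ for every }n.
\label{limit}
\end{equation}
The last condition is automatic if $a>0$.

\section{Methods}\label{methods}

\subsection{Separation of umklapp processes}

Following Bernier and Faou~\cite{Bernier}, we identify a lattice field with its band-limited interpolation
\begin{equation}
z(x)=\frac1\ell\sum_{k\in\mathcal B}\tilde z(k)e^{ikx},\qquad z(hj)=b_j/\sqrt\nu .
\end{equation}
The set $\mathcal B$ consists of the $M$ odd multiples of $\pi/\ell$ with $|k|<G/2$, where $G=2\pi/h$. The norm is $\|z\|^2=\int_0^\ell|z|^2dx=h\sum_j|z(hj)|^2$, and $D$ denotes $d/dx$ on this space. We measure time in units of $\hbar/(Jh^2)$, so that $t_Q=m/(\|\phi_0'\|\sqrt\eps)$.

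With the chemical potential subtracted, the classical energy in units of $Jh^2/\eps$ is
\begin{equation}
H=\la z,(\omega-2)z\ra+h\sum_j|z(hj)|^4=H_0+W_++W_- ,
\end{equation}
where $\omega(k)=4h^{-2}\sin^2(hk/2)$ and
\begin{equation}
H_0=\la z,(\omega-2)z\ra+\int|z|^4dx,\qquad W_\pm=\int|z|^4e^{\pm iGx}dx .
\end{equation}
A dot denotes the derivative along the classical flow $i\dot z=\partial H/\partial\bar z$. Since $H_0$ is invariant under all translations, only the umklapp terms $W_\pm$ change the momentum $P=\la z,-iDz\ra$, and $\dot P$ is a multiple of $W_+-W_-$.

Constants $C$ are independent of $h$, of time, and of the soliton position. We write $O^*(A)$ for a quantity bounded by $Ch^{-C}A$, and $O(h^\infty)$ for one smaller than every power of $h$. By Eq.~(\ref{limit}), $O^*(\sqrt\eps)\to0$.

We call a vector {\it central} of size $A$ if its Fourier coefficients are at most $C_iA(1+|k|)^{-i}$ for every $i$. We call it an {\it edge} vector if multiplication by $S=(-1)^j$ makes it central. A central vector and an edge vector of size one have overlap $O(h^\infty)$.

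\subsection{Phase-space representation}

Let $|z\ra$ be the coherent state with amplitudes $\sqrt\nu z(hj)$. We use the anti-Wick quantization and the Husimi measure~\cite{Berezin},
\begin{equation}
\Op(F)=\int F(z)|z\ra\la z|\frac{d^{2M}z}{(\pi\eps)^M},\qquad
dQ_\Psi=|\la z|\Psi\ra|^2\frac{d^{2M}z}{(\pi\eps)^M}.
\end{equation}
In any dimension they obey
\begin{equation}
\|\Op(F)\Psi\|^2\le\int|F|^2dQ_\Psi,\qquad
|\la\Psi',\Op(F)\Psi\ra|^2\le\int|F|dQ_{\Psi'}\int|F|dQ_\Psi .
\label{CS}
\end{equation}
If one factor is a polynomial, then $\Op(A)\Op(F)=\Op(A\#F)$, with the finite sum over multi-indices
\begin{equation}
A\#F=\sum_\gamma\frac{(-\eps)^{|\gamma|}}{\gamma!}\,\partial_{\bar z}^\gamma A\,\partial_z^\gamma F .
\label{prod}
\end{equation}

All our observables conserve the particle number. We may therefore replace $\hat H/(Jh^2)$ by $\Op(H)/\eps$, which differs from it by a constant and a multiple of that number. Equation~(\ref{prod}) gives $(i/\eps)[\Op(H),\Op(F)]=\Op(\mathcal AF)$, where
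\begin{equation}
\mathcal AF=\dot F+\frac{i\eps}2\sum_{j,j'}\left(H_{\bar z_j\bar z_{j'}}F_{z_jz_{j'}}-H_{z_jz_{j'}}F_{\bar z_j\bar z_{j'}}\right)
=\dot F-\frac\eps2\left[\Delta\dot F-(\Delta F)^{\textstyle\cdot}\right].
\label{gen}
\end{equation}
Here $z_j$ are orthonormal coordinates and $\Delta=\sum_j\partial_{z_j}\partial_{\bar z_j}$. The second form holds for $F$ invariant under a global phase, because $\Delta H$ depends only on $\|z\|^2$. Equation~(\ref{gen}) involves no truncation.

\section{System on a ring of fixed circumference}

\subsection{Classical regime}\label{classical}

We begin with the Lam\'e operators $L^c_\pm=-\partial_x^2-2+(4\pm2)\phi_0^2$ on antiperiodic functions~\cite{Magnus}. The operator $L^c_+$ is nonnegative, with kernel spanned by the even function $\phi_0'$. The operator $L^c_-$ has one negative eigenvalue, with the even eigenfunction ${\rm cn}(\beta x)$, and its kernel is spanned by the odd function $\phi_0$.

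The even solution of $L_-^cw_0=\phi_0'$ is $w_0=\phi_0\vartheta$, where $\vartheta$ is odd and $\vartheta'=-1/2+c_0/\phi_0^2$. Antiperiodicity requires $\vartheta(\ell/2)=0$, which gives $c_0=\alpha^2\beta^2K/[2(K-E)]$. Integrating by parts and using $\|\phi_0\|^2=2\beta(K-E)$, we find
\begin{equation}
\la\phi_0',w_0\ra=\|\phi_0\|^2/4-c_0\ell/2=-m/2 .
\label{mass}
\end{equation}

Positivity and invertibility bounds for these operators pass to their discretizations, uniformly for small $h$. Indeed, $\omega(k)\ge4k^2/\pi^2$ on $\mathcal B$ and $\omega(k)\to k^2$. A normalized sequence violating such a bound would thus be bounded in $H^1$, and the uniform limit of a subsequence would violate the continuum bound.

\subsubsection{The Peierls-Nabarro potential}

The continuum soliton has $\tilde\phi_0(k)=-i\pi/\sinh(y_0k)$. We show that $H_0$ has a real odd critical point $\phi$ with
\begin{equation}
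\tilde\phi(k)=\tilde\phi_0(k)\left[f(hk)+O(h^2|k|^{3/2})\right],\qquad k\in\mathcal B .
\label{profile}
\end{equation}
Here $f(q)=1+q^2/6+13q^4/864+\cdots$ is the even power series solving
\begin{equation}
f(q)=R(q)\,\overline{f(q\sigma_1)f(q\sigma_2)f(q\sigma_3)},\qquad R(q)=\frac{(q/2)^2}{\sin^2(q/2)},
\label{inner}
\end{equation}
and the bar is the uniform average over $\sigma_i\ge0$ with $\sum_i\sigma_i=1$. Convolution equations of this kind arise in the Borel-Laplace treatment of lattice solitons~\cite{Oxtoby}.

The series converges for $|q|<2\pi$. To see this, note that $R$ has positive Taylor coefficients and that $3\overline{\sigma_1^{2i}}\le1/2$ for $i\ge1$. Hence all coefficients of $f$ are positive, and each partial sum $1+\delta$ satisfies Eq.~(\ref{inner}) with ``$\le$''. In particular, $\delta\le R-1+R(\delta/2+3\delta^2+\delta^3)$. By continuity, $\delta\le1/20$ on a fixed interval $[0,q_0]$. For $q\le2q_0$ at most one argument $q\sigma_i$ exceeds $q_0$, so $\delta(q)\le C+C\int_0^q\delta$. Gronwall's inequality and repeated doubling bound the partial sums up to any $q<2\pi$.

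The equation for the critical point is
\begin{equation}
[\omega(k)-2]\tilde\phi(k)+\frac2{\ell^2}\sum_{k_1+k_2+k_3=k}\tilde\phi(k_1)\tilde\phi(k_2)\tilde\phi(k_3)=0,\qquad k\in\mathcal B .
\end{equation}
We insert the trial function $\tilde\phi_1(k)=\tilde\phi_0(k)f(hk)1_{\mathcal B}(k)$ and subtract the continuum equation. The residual is
\begin{equation}
[(\omega-2)f(hk)-k^2+2]\tilde\phi_0(k)+\frac2{\ell^2}\sum\prod_i\tilde\phi_0(k_i)\Big[\prod_if(hk_i)1_{\mathcal B}(k_i)-1\Big].
\end{equation}
Let $k>0$, and consider triples whose negative entries add up to $-k_-<0$. There are $O(k+k_-)$ of them, and each contributes $O(h^2(k+k_-)^2e^{-y_0(k+2k_-)})$. Their total is $O(h^2k^3e^{-y_0k})$. In the remaining terms, we replace each $\tilde\phi_0(k')$ by $-2\pi ie^{-y_0k'}$ and the sum by an integral, with an error of the same order. What is left cancels by Eq.~(\ref{inner}), apart from $2(1-f)=O(h^2k^2)$. The residual is therefore $O(h^2|k|^3e^{-y_0|k|})$.

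To correct $\phi_1$, we use the norms $\|\eta\|_r=\max_k|\tilde\eta(k)|\,|k|^{-r}e^{(y_0-\lambda h)|k|}$ on real odd functions. Let $\mathcal M=\omega-2+6\phi_1^2$, projected onto $\mathcal B$. By the same counting, the weighted $k$th coefficient of $6(\omega-2)^{-1}\phi_1^2\eta$ in the norm with $r=3/2$ is at most $\|\eta\|_{3/2}$ times
\begin{equation}
3R(q)\,\overline{f(q\sigma_1)f(q\sigma_2)\sigma_3^{3/2}e^{-\lambda q(1-\sigma_3)}}+O(1/|k|),\qquad q=h|k| .
\end{equation}
The first term equals $24/35$ at $q=0$. For a large fixed $\lambda$ it is below $3/4$ on $[0,\pi]$, so the whole factor is below $4/5$ for $|k|\ge k_0$, with $k_0$ fixed. The modes with $|k|<k_0$ are controlled by $\|\eta\|\le C\|\mathcal M\eta\|$, which holds because $L_+^c>0$ on odd functions. Thus $\|\eta\|_{3/2}\le C\|\mathcal M\eta\|_{7/2}$.

On a ball $\|\eta\|_{3/2}\le Ch^2$ we have $|\tilde\eta(k)|\le Ch^{1/2}e^{-y_0|k|}$. The nonlinear terms therefore have Lipschitz constant $O(h^{1/2})$ between the two norms. The contraction principle now gives Eq.~(\ref{profile}).

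Let $\phi_X=\phi(\cdot-X)$. Its energy is exactly $H_0(\phi)+V_0\cos GX$, where $V_0=2\ell^{-3}\sum_{k_1+\dots+k_4=G}\prod_i\tilde\phi(k_i)$. Positive wave numbers again dominate the sum, and we obtain
\begin{equation}
V_0=[\Lambda+O(h^{1/2})]\,h^{-3}e^{-2\pi y_0/h},\qquad
\Lambda=4\pi\int_{[0,\pi]^4}\delta\Big(\sum_iq_i-2\pi\Big)\prod_{i=1}^4f(q_i)\,dq_i .
\label{Lambda}
\end{equation}
The constant $\Lambda$ is manifestly positive. Equation~(\ref{limit}) now reads $4mV_0/(\eps\|\phi_0'\|^2)\to a^2$, so that $V_0=O(\eps)$.

From here on, products of vectors are taken site by site. The lattice residual $r=(\omega-2)\phi_X+2\phi_X^3$ contains only the aliased components of $\phi_X^3$, with wave numbers $k\pm G$. Hence
\begin{equation}
|\tilde r(k)|\le Ch^{-2}e^{-y_0(G-|k|)}\le C\sqrt{\eps/h}\;e^{-y_0(G/2-|k|)} .
\end{equation}
Thus $r$ is an edge vector of size $\sqrt{\eps/h}$, and each $X$ derivative costs a factor $G$. Define $L_\pm=\omega-2+(4\pm2)\phi_X^2$. For $X_0=0$ and $X_0=h/2$, $L_+$ is uniformly invertible on vectors odd about $X_0$. A second contraction then gives the site and link solitons, at a distance $O(\|r\|)$ from $\phi_{X_0}$.

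\subsubsection{Collective coordinates}

Let $w$ be the even solution of $(\omega-2+2\phi^2)w=\phi'$, where in this equation alone the product is projected onto $\mathcal B$ without aliasing. Iterating the equation shows that $w$ is central. Hence its translate satisfies $L_-w_X=\phi_X'+O(h^\infty)$, and $m_h=-2\la\phi',w\ra$ tends to $m$ by Eq.~(\ref{mass}).

As in modulation theory~\cite{Weinstein}, the implicit function theorem provides coordinates
\begin{equation}
z=e^{i\theta}(\phi_X+u+iv),\qquad \la u,w_X\ra=\la v,\phi_X\ra=0,
\end{equation}
with real $\zeta=(u,v)$ and with $X$ defined modulo $\ell$. We work in the tube $\|\zeta\|<32h^2$ and put $\rho^2=\|\zeta\|^2+\eps$. We denote by $\mathcal S^j$ the smooth phase-invariant functions whose derivatives of order $i$ are $O^*(\rho^{\max(j-i,0)})$. For example, $X\in\mathcal S^0$ locally, $P\in\mathcal S^1$, and $W_\pm\in\mathcal S^2$.

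Taylor expansion gives
\begin{align}
H-H_0(\phi)&=V_0\cos GX+2\la r,u\ra+\la u,L_+u\ra+\la v,L_-v\ra+O(h^{-1/2}\|\zeta\|^3),\\
P&=-2\la\phi_X',v\ra+O(h^{-1}\|\zeta\|^2).
\end{align}
The constraints remove both kernels. Adding $P^2/m$ removes the negative direction of $L_-$, because the determinant of this rank-one perturbation is $1+(4/m)\la\phi_0',w_0\ra=-1<0$. Since $P\#P=P^2-\eps\|Dz\|^2$, we conclude that in the tube
\begin{equation}
\mathcal E\equiv H-H_0(\phi)+\frac{P\#P}m+\frac\eps{h^2}\ge\frac{\rho^2}C,\qquad \mathcal E\in\mathcal S^2 .
\label{coercive}
\end{equation}

With $\mathcal L\zeta=(L_-v,-L_+u)$, the equation of motion is
\begin{equation}
\dot\zeta=\mathcal L\zeta-(0,r)+(\dot X\phi_X',-\dot\theta\phi_X)+O^*(\rho^2).
\label{zeta}
\end{equation}
Differentiating the constraints gives $\dot\theta=O(\rho)$ and
\begin{equation}
\dot X=-P/m_h+O(h^\infty\rho)+O^*(\rho^2).
\label{Xdot}
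\end{equation}

\subsubsection{The force exerted by phonons}

Quantum noise makes $\zeta$ of order $\sqrt\eps$, up to powers of $h$. The terms of $\dot P$ that are linear and quadratic in $\zeta$ then compete with the PN force. We show that they are essentially a time derivative. For every fixed $n\ge2$ there are $\Gamma\in\mathcal S^2$ and an $h$-periodic potential $V$ such that
\begin{equation}
\dot P-\dot\Gamma=-V'(X)+R_2+R_3 .
\label{force}
\end{equation}
Here $R_3\in\mathcal S^3$, and $R_2\in\mathcal S^2$ is a quadratic polynomial in $\zeta$ with $|R_2|\le Ch^n\rho^2$. Moreover,
\begin{equation}
V/\eps=(V_0/\eps)\cos GX+O(h),
\label{V}
\end{equation}
and this estimate may be differentiated any number of times with respect to $GX$.

For the proof, we expand $\dot P=4\,{\rm Re}\la Dz,|z|^2z\ra$. Modulo $\mathcal S^3$,
\begin{equation}
\dot P=GV_0\sin GX+\la\psi_0,u\ra+\mathcal Q(\zeta,\zeta),\qquad
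\mathcal Q(\zeta,\zeta)=6\la u,Tu\ra+2\la v,Tv\ra,
\end{equation}
where $\psi_0=12\phi_X^2\phi_X'-4D(\phi_X^3)$ and $T=2\phi_X\phi_X'-[D,\phi_X^2]$. Both would vanish without aliasing. The vector $\psi_0$ is an edge vector of size $G\sqrt{\eps/h}$. The element $T_{kk'}$ involves only $G$ times the Fourier coefficients of $\phi_X^2$ at $k-k'\pm G$, and
\[
|k-k'\pm G|\ge(G/2-|k|)+(G/2-|k'|).
\]
Hence $T$ is of edge type in both indices, with size $G$, while $STS$ is central in both.

Let $A=D-SDS$, which is multiplication by $i(G/2)\,{\rm sgn}\,k$. It commutes with $\omega$, and $[A,\phi_X^2]=STS-T$. Let $\Theta$ be the symmetric bilinear form with $\Theta(\zeta,\zeta)=2\la u,Av\ra$. Direct calculation gives
\begin{equation}
\Theta(\mathcal L\zeta_1,\zeta_2)+\Theta(\zeta_1,\mathcal L\zeta_2)=\mathcal Q(\zeta_1,\zeta_2)-\mathcal Q(S\zeta_1,S\zeta_2).
\label{virial}
\end{equation}
We remove the last term with a filter that commutes with $\mathcal L$. Let $Y=-(h^2\mathcal L/4)^2$, which is bounded and block diagonal. The operators $L_\pm$ preserve central vectors and their size, and $L_\pm-4/h^2$ do the same for edge vectors. Therefore $Y$ gains a factor $h^4$ on central vectors and $1-Y$ gains $h^2$ on edge vectors. The same holds for the transposes.

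Choose a polynomial $Z=Z(Y)$ such that $Y^n$ divides $Z$ and $(1-Y)^n$ divides $1-Z$, and set $\Gamma_2=\Theta(\zeta,Z\zeta)$. By Eq.~(\ref{virial}), the term $\mathcal L\zeta$ in Eq.~(\ref{zeta}) contributes to $\dot\Gamma_2$ the amount
\begin{equation}
\mathcal Q(\zeta,Z\zeta)-\mathcal Q(S\zeta,SZ\zeta)=\mathcal Q(\zeta,\zeta)+O(h^{2n-1}\|\zeta\|^2).
\end{equation}
The term $-(0,r)$ contributes $\la\psi_1,u\ra$, where $\psi_1$ is an edge vector of size $G\sqrt{\eps/h}$. The term $(\dot X\phi_X',-\dot\theta\phi_X)$ is central and contributes $O(h^{4n-1}\rho^2)$. All other contributions lie in $\mathcal S^3$.

It remains to remove $\la\psi,u\ra$, where $\psi=\psi_0-\psi_1$. We set
\begin{equation}
\psi_2=\frac{h^2}4\sum_{i=0}^{n-1}\Big(1-\frac{h^2L_+}4\Big)^i\psi,\qquad
\Gamma=\Gamma_2-\la\psi_2,v\ra .
\end{equation}
Then $L_+\psi_2=\psi+O(h^{2n-2}\sqrt\eps)$ and $\la\psi_2,\phi_X\ra=O(h^\infty\sqrt\eps)$. Equation~(\ref{zeta}) now yields Eq.~(\ref{force}) with
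\[
-V'=GV_0\sin GX-\la\psi_2,r\ra .
\]
The last term is $O(hG\eps)$, as are its derivatives with respect to $GX$. It is $h$-periodic by lattice translation symmetry. It is odd in $X$, because reflection reverses $D$ and $A$. It therefore has a periodic primitive, which proves Eq.~(\ref{V}).

Equation~(\ref{force}) survives quantization. We have $\Delta W_\pm\propto\int|z|^2e^{\pm iGx}dx=0$, because all wave numbers in $|z|^2$ are smaller than $G$. Thus $\Delta\dot P=0$, and Eq.~(\ref{force}) gives $\Delta\dot\Gamma=O(Mh^n)+O^*(\rho)$. Also $(\Delta\Gamma)^{\textstyle\cdot}=O^*(\rho)$, since $\dot z=O^*(\rho)$. By Eq.~(\ref{gen}),
\begin{equation}
\dot P-\mathcal A\Gamma=-V'(X)+O(h^{n-1}\rho^2)+O^*(\rho^3).
\label{qforce}
\end{equation}

\subsection{Weakly quantum regime}\label{quantum}

We now state the main result. We denote the arithmetic-geometric mean by $\agm$.

\medskip\noindent{\bf Theorem.} {\it Fix $\ell>\pi/\sqrt2$, and let the coherent site or link soliton evolve under Eq.~(\ref{BH}). In the limit~(\ref{limit}),
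\begin{equation}
\frac{\la\hat n_j(st_Q)\ra}\nu=\int_{-\infty}^\infty\frac{dc}{\sqrt{2\pi}}\,e^{-c^2/2}\,\phi_0^2\big(hj-s\,\bar c(c)\big)+o(1),
\label{main}
\end{equation}
uniformly in $j$ and for $s$ in bounded intervals. The drift velocity $\bar c$ is odd in $c$, and for $c>0$
\begin{equation}
\bar c_{\rm link}=\agm\big(c,\sqrt{c^2+a^2}\big),\qquad
\bar c_{\rm site}=\begin{cases}\agm\big(c,\sqrt{c^2-a^2}\big),&c>a,\\0,&c\le a.\end{cases}
\label{drift}
\end{equation}
The density calculated within the TWA has the same limit.}
\medskip

We prove this by constructing a joint distribution of the momentum and the field, bounding the phonon amplitude, and deriving a transport equation.

\subsubsection{Joint distribution}

Let $\hat p=\Op(P)/\sqrt\eps$. A {\it window} is a smooth function $g$ whose support and derivatives are bounded independently of $h$. We put $g_p=h^{-3/2}g((\hat p-p)/h^3)$. For a fixed real window with $\int g^2=1$, we have $\int g_p^2\,dp=1$. Hence
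\begin{equation}
d\mu_t(p,z)=dp\;dQ_{g_p\Psi_t}(z)
\end{equation}
is a probability measure, where $\Psi_t$ is the exact state. Its $p$ marginal is the distribution of $\hat p$ smeared by $O(h^3)$. Fourier transformation of $g$ shows that its $z$ marginal is $Q_{\Psi_t}$, randomly translated by a distance of order $\sqrt\eps/h^3$.

The operator $\Op(H_0)$ commutes with $\hat p$, and $\Op(W_\pm)$ shift $\hat p$ by $\pm G\sqrt\eps$. Taylor's formula therefore gives
\begin{align}
[\Op(H),g_p]&=\sum_\pm O^*(\sqrt\eps)\Op(W_\pm)\,g^{\pm}_p,\label{comm1}\\
\frac i\eps[\Op(H),g_p]&=-\eps^{-1/2}\Op(\dot P)\,\partial_pg_p+\sum_\pm O^*(1)\Op(W_\pm)\,\check g^{\pm}_p .\label{comm2}
\end{align}
The $O^*$ factors are numbers. The difference quotients $g^\pm$ and the normalized Taylor remainders $\check g^\pm$ are again windows.

\subsubsection{Bound on the phonon amplitude}

For every window, every fixed $p_0$, and all times, we claim that
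\begin{equation}
\int_{|p|<p_0}dp\int_{\|\zeta\|<h^2}\rho^4\,dQ_{g_p\Psi_t}=O^*(\eps^2).
\label{moment}
\end{equation}
Let $0\le\chi_i\le1$ be a smooth cutoff equal to one for $\|\zeta\|\le2^ih^2$ and supported in $\|\zeta\|<2^{i+1}h^2$. Let $I_i$ be the maximum of $\int_{|p|<p_0}dp\int\chi_i^2\mathcal E^2dQ_{g_p\Psi_t}$ over the given window and its iterated difference quotients of order at most $i$.

By Eq.~(\ref{prod}), $\mathcal E\#(\chi_i^2\mathcal E)-\chi_i^2\mathcal E^2$ is $O^*(\eps\rho^2)$ and vanishes off the support of $\chi_i$. Where $\chi_i<1$, we have $\rho^2\le h^{-4}\rho^4$. By Eq.~(\ref{coercive}), the integral of this difference is thus $O^*(\eps)(I_i^{1/2}+I_{i+1})$.

The integral of $\mathcal E\#(\chi_i^2\mathcal E)$ itself is
\begin{equation}
\int_{|p|<p_0}dp\,\big\la\Op(\mathcal E)g_p\Psi_t,\ \Op(\chi_i^2\mathcal E)g_p\Psi_t\big\ra,
\end{equation}
in which
\begin{equation}
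\Op(\mathcal E)g_p\Psi_t=g_p[\Op(H)-H_0(\phi)]\Psi_t+\eps\Big(\frac{\hat p^2}m+\frac1{h^2}\Big)g_p\Psi_t+[\Op(H),g_p]\Psi_t .
\end{equation}
The norm of $[\Op(H)-H_0(\phi)]\Psi_t$ is conserved. By Eq.~(\ref{CS}) it is $O^*(\eps)$, since $Q_{\Psi_0}$ is a Gaussian of variance $\eps$ per mode centered within $O^*(\sqrt\eps)$ of $\phi_{X_0}$. In the second term, $\hat p$ is bounded by the window. The first two terms therefore contribute $O^*(\eps)I_i^{1/2}$.

For the third term we use Eq.~(\ref{comm1}) and move $\Op(W_\pm)$ to the other side of the inner product. The resulting symbol $W_\mp\#(\chi_i^2\mathcal E)$ is $O^*(\rho^4)$ and vanishes off the support of $\chi_i$. By Eq.~(\ref{CS}), it contributes $O^*(\sqrt\eps)I_{i+1}$. Altogether,
\begin{equation}
I_i\le O^*(\eps^2)+O^*(\sqrt\eps)\,I_{i+1}.
\end{equation}
Four iterations, starting from the trivial bound $I_4=O^*(1)$, prove Eq.~(\ref{moment}).

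This bound does not yet say that the state stays in the tube. That will follow from the transport equation.

\subsubsection{Transport equation}

Let $F(t,p,z)$ be supported in $|p|<p_0$ and $\|\zeta\|<h^2$, and let it belong to $\mathcal S^0+\eps^{-1/2}\mathcal S^2$ together with its $p$ derivatives. We differentiate
\[
\int F\,d\mu_t=\int dp\,\la\Psi_t,g_p\Op(F)g_p\Psi_t\ra,
\]
using Eq.~(\ref{comm2}) for the right window and its adjoint for the left one.

The terms containing $\check g^\pm$ have symbols $O^*(\rho^2+\eps^{-1/2}\rho^4)$. Replacing $\eps^{-1/2}F\#\dot P$ and $\eps^{-1/2}\dot P\#F$ by $\eps^{-1/2}\dot PF$ costs $O^*(\rho^2)$. By Eqs.~(\ref{CS}) and (\ref{moment}), these errors integrate to $O^*(\eps)$. An integration by parts in $p$ then gives
\begin{equation}
\frac d{dt}\int F\,d\mu_t=\int\big(\partial_tF+\mathcal AF+\eps^{-1/2}\dot P\,\partial_pF\big)d\mu_t+O^*(\eps).
\label{transport}
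\end{equation}

We compare this with the reduced flow
\begin{equation}
\frac{dX}{dt}=-\frac{\sqrt\eps\,p}{m_h},\qquad \frac{dp}{dt}=-\frac{V'(X)}{\sqrt\eps},
\label{reduced}
\end{equation}
which conserves $\mathcal H=-p^2/(2m_h)+V/\eps$. In terms of the position $GX$ and the time $G\sqrt\eps\,t$, it converges smoothly to a fixed pendulum by Eq.~(\ref{V}).

Take a smooth function $0\le\Xi\le1$ of compact support that vanishes near the critical energies $\pm\lim V_0/\eps$, and take $k\in(2\pi/\ell)\mathbb Z$. Let $F_0(t,p,X)$ be constant along the reduced flow and equal to $\Xi(\mathcal H)e^{ikX}$ at $t=st_Q$. Its support lies in $|p|<p_0$ for a fixed $p_0$. On this support the pendulum has uniformly smooth action-angle variables. Derivatives of order $i$ of its flow thus grow at most as the $i$th power of the elapsed pendulum time, which is $O(1/h)$. Consequently, all derivatives of $F_0$ are $O^*(1)$, and
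\begin{equation}
\partial_pF_0=O(h^{-1}),\qquad \partial_XF_0=O(h^{-2}),\qquad \partial_t\partial_pF_0=O^*(\sqrt\eps).
\end{equation}

Following the perturbed test function method~\cite{Evans}, we insert
\begin{equation}
F=\chi\,\big(F_0-\eps^{-1/2}\,\Gamma\,\partial_pF_0\big),\qquad \chi=\chi_{-1},
\end{equation}
into Eq.~(\ref{transport}). Derivatives of $\chi$ live on a set of measure $O^*(\eps^2)$ by Eq.~(\ref{moment}), and contribute $O^*(\eps^{3/2})$. For the other terms we use
\[
\mathcal AF_0=\dot X\partial_XF_0+O^*(\eps),\qquad
\mathcal A(\Gamma\partial_pF_0)=(\mathcal A\Gamma)\partial_pF_0+O^*(\rho^3),\qquad
\dot P\,\Gamma=O^*(\rho^4).
\]
Equations~(\ref{Xdot}), (\ref{qforce}), and (\ref{moment}) and the definition of $F_0$ then yield
\begin{equation}
\frac d{dt}\int F\,d\mu_t=-\frac1{m_h}\int\chi\,(P-\sqrt\eps\,p)\,\partial_XF_0\,d\mu_t+O(h^{n-C_0}\sqrt\eps)+O^*(\eps).
\label{almost}
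\end{equation}
The exponent $C_0$ does not depend on $n$, because $\Gamma$ does not enter Eq.~(\ref{moment}). We fix $n\ge C_0+2$.

By Eq.~(\ref{prod}), $\Op(P\chi\partial_XF_0)=\sqrt\eps\,\hat p\Op(\chi\partial_XF_0)+O^*(\eps)$. Since $\hat p-p=O(h^3)$ on the window, the first term of Eq.~(\ref{almost}) is $O(h\sqrt\eps)+O^*(\eps)$. We now integrate over a time $O(\eps^{-1/2})$. The part of $F$ containing $\Gamma$ has integral $O^*(\sqrt\eps)$ at both ends, so
\begin{equation}
\int\chi\,\Xi(\mathcal H)e^{ikX}d\mu_{st_Q}=\int\chi\,F_0(0,p,X)\,d\mu_0+O(h).
\label{conserved}
\end{equation}

\subsubsection{Mean density}

Initially, $\hat p$ is a weighted sum of independent Poisson variables. Its mean is zero, its variance tends to $\|\phi_0'\|^2$, and its higher cumulants are $O^*(\sqrt\eps)$. Under $\mu_0$, the variable $c=-p/\|\phi_0'\|$ is therefore asymptotically standard normal. Moreover, $G(X-X_0)\to0$ and $\chi\to1$ in probability.

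The limiting pendulum obeys
\begin{equation}
(dX/ds)^2=c^2\mp a^2\sin^2[G(X-X_0)/2],
\label{pendulum}
\end{equation}
with the upper sign for the site soliton. A site soliton with $|c|<a$ stays within one cell. Almost every other orbit runs, and Gauss's formula for the elliptic integral shows that it crosses one cell in the scaled time $h/\agm(|c|,\sqrt{c^2\mp a^2})$. On the support of $\Xi$, the reduced flow thus satisfies $X(st_Q)=s\bar c+o(1)$.

The limiting initial energy has no atoms, so we can choose $\Xi$ with mean arbitrarily close to one. Equation~(\ref{conserved}) with $k=0$ then shows that, with probability arbitrarily close to one, $p$ is bounded and $z$ is in the tube at time $st_Q$. Equation~(\ref{moment}) gives $\zeta\to0$ in probability. Equation~(\ref{conserved}) with general $k$ shows that $X$ converges in law to $s\bar c$ modulo $\ell$.

Let $n(x,t)=\int|z(x)|^2dQ_{\Psi_t}-1/\nu$, so that $n(hj,t)=\la\hat n_j(t)\ra/\nu$. The Fourier coefficients of $|z|^2$ are bounded by $\|z\|^2$, whose second moment is bounded by number conservation. Hence each Fourier coefficient of $n$ converges to that of the profile in Eq.~(\ref{main}). By the Cauchy-Schwarz inequality, $\int(\partial_x\sqrt n)^2dx$ is at most $\pi^2/4$ times the mean kinetic energy. This is bounded, because the energy is conserved and $U>0$. The densities are therefore equicontinuous, and the convergence is uniform in $x$. The argument applies equally to any convergent sequence of values of $s$, which proves Eq.~(\ref{main}).

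For the TWA, let $\mu_t$ be the law of $(P/\sqrt\eps,z)$ under the classical flow. Then Eq.~(\ref{moment}) follows directly from Eq.~(\ref{coercive}) and energy conservation, and Eq.~(\ref{transport}) is exact with $\mathcal AF=\dot F$. The initial Wigner function gives the same limiting law of $c$, and the remaining steps are unchanged. This completes the proof.

\section{System on a long ring}\label{long}

We now take $\ell\to\infty$ after the limit~(\ref{limit}). We use the contrast of Refs.~\cite{Mishmash,Ozaki}, $\mathcal C=(n_{\max}-n_{\rm mid})/(n_{\max}+n_{\rm mid})$, formed from the maximal and central mean densities. Its half-life is denoted by $\tau_c$. The theorem gives
\begin{equation}
\mathcal C(st_Q)\to\frac{\mathcal D(s)}{2-\mathcal D(s)},\qquad
\mathcal D(s)=\int\frac{dc}{\sqrt{2\pi}}\,e^{-c^2/2}\sech^2(s\bar c).
\label{contrast}
\end{equation}
Thus $\tau_c/t_Q$ solves $\mathcal D=2/3$. The function $\mathcal D$ decreases strictly from one. For the link soliton it tends to zero. For the site soliton it tends to the pinning probability
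\begin{equation}
\Pi={\rm erf}(a/\sqrt2)={\rm erf}\sqrt{\frac{3E_{\rm PN}}{U\nu}},
\end{equation}
where $E_{\rm PN}=2\nu JhV_0$ is the barrier in physical units. Hence $\tau_c^{\rm site}/t_Q$ is finite if and only if $\Pi<2/3$, that is, $a<a_c\simeq0.967$. The critical filling is
\begin{equation}
\nu_c=a_c^2\nu_*\simeq\frac{a_c^2}{24\Lambda}\,\kappa^2\exp\big(\pi^2\sqrt{2/\kappa}\big).
\label{nuc}
\end{equation}
The second form uses the long-ring values of the constants~(\ref{const}); in the exponent, $y_0=\pi/2+O(e^{-2\ell})$.

At $a=0$ both drift velocities equal $c$, and we recover the free spreading of Ref.~\cite{Dziarmaga}. As $a$ grows, $|\bar c_{\rm link}|$ increases and $|\bar c_{\rm site}|$ decreases. The ratio $\tau_c^{\rm site}/\tau_c^{\rm link}$ is therefore a strictly increasing function of $\nu/\nu_c$ alone. It starts at one and diverges at $\nu=\nu_c$.

The divergence is governed by barely running orbits. For $c-a=8ae^{-y}$ with $y$ large, we have $\bar c_{\rm site}\sim\pi a/y$. Laplace's method gives $\ln(\mathcal D-\Pi)\sim-\min_y(y+2\pi as/y)=-\sqrt{8\pi as}$. It follows that
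\begin{equation}
\frac{\tau_c^{\rm site}}{t_Q}\sim\frac{\ln^2(1-\nu/\nu_c)}{8\pi a_c},\qquad \nu\uparrow\nu_c .
\end{equation}

For the link soliton at large $a$, we have $|\bar c_{\rm link}|\sim\pi a/\ln a^2$ for every $c\ne0$. Equation~(\ref{pendulum}) gives the classical growth rate $\Omega=\pi a/(ht_Q)$, and hence
\begin{equation}
\tau_c^{\rm link}\sim{\rm arccosh}\big(\sqrt{3/2}\big)\,\frac\xi d\,\frac{\ln(\nu/\nu_*)}\Omega .
\end{equation}
The factor $\xi/d$ appears because the soliton slows down at every link it passes.

The growth rate provides an independent check. In units of $U\nu/\hbar$, our formulas give
\[
\Omega^2=2\sqrt2\,\pi^2\Lambda\,\kappa^{-5/2}e^{-\pi^2\sqrt{2/\kappa}} .
\]
This is the formal result of Lustri {\it et al.}~\cite{Lustri}, with their constant $2534.73$ in place of $\Lambda$. A hand estimate of Eq.~(\ref{Lambda}) from the leading terms of $f$ gives $\Lambda\approx2.5\times10^3$, in agreement. The theorem itself uses only $\Lambda>0$.

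With this value, Eq.~(\ref{nuc}) gives $\nu_c\approx1.4\times10^3$ at $\kappa=0.5$ and $4\times10^2$ at $\kappa=0.6$. Reference~\cite{Ozaki} found the crossover between $\nu=200$ and $1000$ at $\kappa=0.5$. Only the order of magnitude should be compared, since those simulations used a box and $\xi=2d$.

Equation~(\ref{pendulum}) also sharpens the mechanism proposed there. If the oscillation amplitude is estimated as the initial velocity divided by the pinning frequency, the soliton escapes when this amplitude exceeds $d/\pi$. For a wide soliton, the relevant length is thus the lattice spacing rather than the healing length.

\section{Conclusions}\label{concl}

We have derived the classical-to-quantum crossover of a lattice dark soliton from the exact Bose-Hubbard dynamics. In the limit~(\ref{limit}), the mean density is given by Eq.~(\ref{main}), and the TWA is asymptotically exact for it on the whole time scale $t_Q\propto\sqrt\nu$. On a long ring, the lifetime of the site soliton in units of $t_Q$ diverges as a squared logarithm at the filling~(\ref{nuc}), while that of the link soliton stays finite. The plateau $\Pi/(2-\Pi)$ of the site-soliton contrast offers a way to measure the PN barrier.

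The theorem concerns a ring and is asymptotic in $d/\xi$. It does not cover walls or a parabolic trap, which exert additional forces. It also does not assert that the site soliton lives forever for $\nu\ge\nu_c$. Its decay at times much longer than $t_Q$, for example through the weak oscillatory instability of large lattices~\cite{Johansson,Lustri}, remains to be determined.

\end{document}
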